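\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\rk}{rank}
\begin{document}

\title{The range of the principal vertex tripartition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brijder, Hoogeboom and Traldi showed that at each vertex $v$ of a looped graph, exactly one of three adjacency matroids fails to have $v$ as a coloop, and this one determines the other two. We strengthen their theorem to a characterization. A family of binary matroids has this property at every vertex if and only if it is assembled by direct sums and joins from graphs and the Latin square of order 3. For arbitrary matroids, the property characterizes the families represented by Hermitian matrices over $GF(4)$ once finitely many minors are excluded. Some exclusion is necessary even for large prime families: we construct infinitely many that have the property and are not represented by such matrices.

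\bigskip

Mathematics Subject Classification. 05B35, 05C50
\end{abstract}

\section{Introduction}

Many facts about the adjacency matroid of a graph are really facts about a family of matroids, obtained by altering the graph one vertex at a time. We refer to Oxley \cite{O} for matroid terminology and to Brijder, Hoogeboom and Traldi \cite{BHT} for adjacency matroids. If $G$ is a looped graph then $M_A(G)$ is the binary matroid represented by its adjacency matrix, and $G^v$ is its local complement at $v$. The graphs $G(v)$ and $G(v,\ell)$ are obtained by making $v$ unlooped and looped, respectively. The core of the principal vertex tripartition theorem is the following.

\begin{theorem}\label{old}
\cite{BHT} Exactly one of $M_A(G(v))$, $M_A(G(v,\ell))$, $M_A(G^v(v,\ell))$, say $M$, does not have $v$ as a coloop. The other two equal $(M-v)\oplus U_{1,1}(\{v\})$.
\end{theorem}

Our purpose is to find the range of validity of this conclusion. Let $V$ be a finite set of \emph{vertices}, and give each vertex three \emph{states}, $\Omega=\{0,1,\infty\}$. A \emph{$v$-line} consists of three points of $\Omega^V$ that differ only at $v$.

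\begin{definition}\label{fam}
A family $(M_x)_{x\in\Omega^V}$ of matroids on $V$ is \emph{tripartite} if, for every $v$ and on every $v$-line, exactly one matroid $M$ does not have $v$ as a coloop, and the other two equal $(M-v)\oplus U_{1,1}(\{v\})$.
\end{definition}

Three comments on Definition \ref{fam} will be useful.

1. Families are \emph{isomorphic} if they differ by renaming vertices and permuting the states separately at each vertex. A tripartite family is determined by its \emph{nullity function} $\nu(x)=\nu(M_x)$; see Lemma \ref{null}. Fixing the states of some vertices and contracting those vertices yields a smaller tripartite family, which we call a \emph{minor}.

2. Let $A$ be a Hermitian $V\times V$ matrix over $GF(4)$. Let $M_x$ be represented by the matrix whose $v$th column is $Ae_v+x_ve_v$ if $x_v\ne\infty$, and the unit vector $e_v$ if $x_v=\infty$. A family isomorphic to one of these is \emph{Hermitian}. It is \emph{graphical} if $A$ can be taken over $GF(2)$, i.e., to be the adjacency matrix of a graph. In that case the $v$-line through $(0,\dots,0)$ carries the three matroids of Theorem \ref{old}. Brijder and Hoogeboom \cite{BH1,BH3} extended Theorem \ref{old} from graphical to Hermitian families.

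3. Tripartite families are another description of Bouchet's tight 3-matroids \cite{Bo}, and hence of vf-safe $\Delta$-matroids \cite{BH2}. Our minors are the 3-minors of \cite{BCN}.

\medskip

Write $[P]$ for 1 if $P$ is true and 0 otherwise. Identifying $\Omega$ with $\mathbb Z/3$, the \emph{Latin family} $\Lambda$ is the family on three vertices with $\nu(a,b,c)=[a+b+c=0]$. Its matroids are all binary, but it is not graphical. The closest earlier converse of Theorem \ref{old} is due to Brijder \cite{Br}: a tripartite family with no minor isomorphic to $\Lambda$ is graphical. To do without this hypothesis we need two operations.

The \emph{direct sum} of families on disjoint sets has nullity function $\nu_1(x)+\nu_2(y)$. Next, consider families on $X\cup\{p\}$ and $Y\cup\{p\}$, where $X\cap Y=\varnothing$ and $p$ is not a loop of any of their matroids. Their nullity functions have the form $\nu_i(x,c)=m_i(x)+[c=s_i(x)]$, where $c$ is the state of $p$. Their \emph{join} is the family on $X\cup Y$ with
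\[
\nu(x,y)=m_1(x)+m_2(y)+[s_1(x)=s_2(y)].
\]
This is the analogue of the 2-sum of matroids; compare \cite{MNT}. A family with at least four vertices is \emph{prime} if it is not a direct sum or join of two smaller families.

For binary matroids we determine the range of Theorem \ref{old} exactly.

\begin{theorem}\label{binary}
A family $(M_x)$ is tripartite with every $M_x$ binary if and only if it is obtained from graphical families and copies of $\Lambda$ by direct sums and joins. Every prime tripartite family of binary matroids is graphical.
\end{theorem}

With no hypothesis on the matroids, the tripartition property characterizes Hermitian families up to finitely many excluded minors.

\begin{theorem}\label{finite}
There is a constant $N$ such that a tripartite family is Hermitian if and only if all its minors with at most $N$ vertices are Hermitian.
\end{theorem}

Bonin, Chun and Noble \cite{BCN} found the finitely many excluded 3-minors for vf-safe $\Delta$-matroids. Consequently the $\Delta$-matroids represented by Hermitian matrices over $GF(4)$ also have finitely many excluded 3-minors. This is a counterpart of the theorem of Geelen, Gerards and Kapoor \cite{GGK} on quaternary matroids. Our $N$ comes from Ramsey's theorem. We do not determine its least value, or the list of excluded minors.

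One might hope for more. It follows from a theorem of Geelen, Oxley, Vertigan and Whittle \cite{GOVW} that only finitely many 3-connected vf-safe matroids are not quaternary. This suggests that every sufficiently large prime tripartite family should be Hermitian, but that is false.

\begin{theorem}\label{examples}
Every tripartite family with at most four vertices is Hermitian. For $n=5$ and for every $n\ge7$, there is a prime tripartite family with $n$ vertices that is not Hermitian.
\end{theorem}

In Section 2 we encode tripartite families by multilinear forms, and recall the theorems of Al Ahmadieh and Vinzant \cite{AV} and Loewy \cite{L} on which we rely. Theorems \ref{binary}, \ref{finite} and \ref{examples} are proven in Sections 3, 4 and 5.

\section{Nullity functions and multilinear forms}

Identify the states $0,1,\infty$ with the vectors $(0,1),(1,1),(1,0)$ of $GF(2)^2$. Each vertex then carries a pair of variables, and our polynomials are homogeneous in each pair. A polynomial of degree at most 2 in each vertex is determined by its values on $\Omega^V$. A \emph{slice} of a set or function is obtained by fixing the state of one vertex.

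\subsection{Nullity functions}

\begin{lemma}\label{null}
The nullity functions of tripartite families are precisely the functions $\nu:\Omega^V\to\mathbb Z$ that have minimum 0 and take values of the form $k,k,k+1$ on every line. The nullity of $S\subseteq V$ in $M_x$ is
\[
n_x(S)=\min\{\nu(y)\mid y\text{ agrees with }x\text{ on }S\}.
\]
Moreover $f(x)=[\nu(x)=0]$ is a multilinear form over $GF(2)$, and $f$ determines $\nu$.
\end{lemma}

\begin{proof}
In a tripartite family the values on a line are clearly $k,k,k+1$. Changing a state outside $S$ does not change the restriction to $S$, and changing the state of a non-coloop lowers $\nu$. So at a minimizing $y$ all elements outside $S$ are coloops. This proves the formula, and $S=\varnothing$ gives $\min\nu=0$.

Now let $\nu$ be any function with the stated properties. On each line $f$ takes the value 1 twice or not at all, so $f$ is multilinear. At any vertex at least two slices of $f$ are nonzero. By induction they determine two slices of $\nu$, and these determine the third.

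Clearly $n_x(\varnothing)=0$, and adding an element increases $n_x$ by 0 or 1. The remaining matroid axiom says that if adding $u$ and adding $v$ each increase $n_x(S)$, then adding both increases it by 2. Fixing the states on $S$ and subtracting $n_x(S)$, we may assume $S=\varnothing$. Then $f(y)=[y_u\ne x_u][y_v\ne x_v]f'$, where $f'$ is the form of a restriction $\nu'$ of $\nu$. As $f$ determines $\nu$, we have $\nu=[y_u=x_u]+[y_v=x_v]+\nu'$, and the axiom follows. Finally, $M_x-v$ does not depend on $x_v$, and $v$ is a coloop exactly when $\nu(x)$ is minimal on its $v$-line. So the family is tripartite.
\end{proof}

We call $f$ the \emph{form} of the family. If a slice of $f$ at $v$ is zero, the argument just given shows that the three minors at $v$ coincide. Hence the forms of minors are exactly the nonzero specializations of $f$.

Functions like $\nu$ are familiar from the theory of valuations of near polygons \cite{DV}, and so is the following dichotomy. Call a restriction of $\nu$ \emph{Latin} if it takes only the values 0 and 1. On a coordinate plane $\Omega^2$, $\nu$ differs by a constant from either a Latin function or a function $[s=s_1]+[t=t_1]$. Indeed, a maximum determines its row and column. A second maximum forces the first pattern, and its absence forces the second.

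Every Latin function is the indicator of a hyperplane $\sum\pm x_v=c$ over $\mathbb Z/3$. For by induction its three slices at a vertex give disjoint hyperplanes, which must be parallel.

\subsection{Rayleigh differences}

For $u\ne v$, regard a multilinear form $f$ as a bilinear form in $u$ and $v$. Its determinant is the \emph{Rayleigh difference} $\Delta_{uv}$, which is quadratic in every other vertex. The coefficient of the mixed term of $\Delta_{uv}$ in a third vertex $w$ is
\[
Q_{uvw}=f_{000}f_{111}+f_{001}f_{110}+f_{010}f_{101}+f_{100}f_{011},
\]
where the $f_{ijk}$ are the coefficients of $f$ in $u,v,w$. It is symmetric in $u,v,w$, and it is the sum of the three slices of $\Delta_{uv}$ at $w$.

Call a subset of $\Omega^m$ \emph{thick} if no line meets it in exactly one point. Slices and projections of thick sets are thick. Each point of a thick set has a neighbor in the set in every direction. Induction on $m$ therefore shows that \emph{thick sets are connected, and any two nonempty thick sets intersect}.

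\begin{lemma}\label{thick}
In a tripartite family the support of $\Delta_{uv}$ is thick. Also $Q_{uvw}(y)=1$ if and only if $\nu$ is Latin on the $uvw$-cube at $y$.
\end{lemma}

\begin{proof}
By the dichotomy, $\Delta_{uv}(y)=1$ exactly when the $uv$-plane at $y$ is Latin. Suppose this holds at exactly one point of a line. The bilinear forms at the other two points have rank at most 1 and their sum has rank 2. So they are $[s\ne s_i][t\ne t_i]$ for $i=1,2$, with $s_1\ne s_2$ and $t_1\ne t_2$. At $(s_1,t_1)$ the two planes have $\nu=2$ and $\nu=0$, which is impossible for collinear points. Thus the support is thick, and $Q_{uvw}(y)=1$ exactly when all three planes of the cube are Latin.
\end{proof}

\subsection{Hermitian forms}

For completeness we recall why Hermitian families are tripartite. The matroid $M_x-v$ does not depend on $x_v$. The nullities on a $v$-line are those of $B$ and of $\left(\begin{smallmatrix}t&b^*\\ b&B\end{smallmatrix}\right)$ for $t=0,1$, where $B$ is Hermitian. If $b$ is not in the column space of $B$, both bordered matrices have nullity $\nu(B)-1$. If $b=Bp$, their nullities are $\nu(B)+[t=p^*Bp]$, and $p^*Bp\in GF(2)$. In both cases the values are $k,k,k+1$. The form of the family is $\det(A+D)$, where $D=\operatorname{diag}(x_v)$ and the vector at $v$ is $(x_v,1)$.

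We will often regard a form on $V$ as a form on a subset $I$, treating the other variables as scalars. So let $K$ be $GF(2)$ or a field of rational functions over it. Let $\omega^2+\omega+1=0$, and let a bar denote conjugation of $K(\omega)$ over $K$. A \emph{norm} is a polynomial $g\bar g$. Call a nonzero multilinear form over $K$ \emph{Hermitian} if all its Rayleigh differences are norms. This property is preserved by scaling, by changing coordinates at a vertex by an element of $SL_2(K)$, by nonzero specialization, and by treating variables as scalars.

\begin{theorem}\label{av}
\cite[Theorem 5.1]{AV} A multilinear form over $K$ with $f(\infty,\dots,\infty)=1$ is Hermitian if and only if $f=\det(A+D)$ for a Hermitian matrix $A$ over $K(\omega)$.
\end{theorem}

In particular a family is Hermitian if and only if its form is, and minors of Hermitian families are Hermitian. Note that $\Delta_{uv}(\infty,\dots,\infty)=a_{uv}\bar a_{uv}$.

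\begin{theorem}\label{loewy}
\cite{L} Let $A$ be an irreducible matrix of order at least 4 over a field. Suppose $\rk A[X,Y]\ge2$ for every partition $(X,Y)$ of the indices with $|X|,|Y|\ge2$. Then every matrix with the same principal minors as $A$ is diagonally similar to $A$ or its transpose.
\end{theorem}

\begin{lemma}\label{factor}
Let $f=\det(A+D)$, with $A$ Hermitian and $a_{uv}\ne0$. There is an ordered partition $V_1,\dots,V_k$ of $V-\{u,v\}$ such that $\Delta_{uv}$ is a scalar multiple of $\prod g_i\bar g_i$, with $g_i$ an irreducible multilinear form on $V_i$. Moreover $\rk A[X,V-X]=1$ for every $X=\{u\}\cup V_1\cup\dots\cup V_j$.
\end{lemma}

\begin{proof}
By the Desnanot--Jacobi identity $\Delta_{uv}=g\bar g$, where $g$ is the minor of $A+D$ without row $v$ and column $u$. Pivoting on $a_{uv}$ gives $g=a_{uv}\det(B+D)$, where $b_{ij}=a_{ij}-a_{iv}a_{uj}/a_{uv}$ for $i,j\notin\{u,v\}$. Let the $V_i$ be the strong components of the digraph of $B$, ordered so that $B[V_i,V_j]=0$ for $i<j$. This gives the rank statement.

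Let $g_i$ be the determinant of the $i$th diagonal block of $B+D$. No off-diagonal cofactor of this block is zero, because a shortest directed path contributes a monomial that cannot cancel. So no Rayleigh difference of $g_i$ is zero, and $g_i$ is irreducible.
\end{proof}

\subsection{Splits and obstructions}

The \emph{rank of $f$ across} a partition $(X,Y)$ is the least number of terms in an expression $f=\sum p_iq_i$, with $p_i$ a form on $X$ and $q_i$ a form on $Y$. The partition is a \emph{split} if $|X|,|Y|\ge2$ and this rank is at most 2. Call $\Delta_{uv}$ \emph{decomposable} if it is zero or a product of polynomials in two disjoint nonempty sets of vertices. We use three simple facts.

(i) If $(X,Y)$ is a split, $u\in X$ and $v\in Y$, then $\Delta_{uv}$ is the product of a polynomial on $X-u$ and a polynomial on $Y-v$. This is the product rule for $2\times2$ determinants.

(ii) If $A$ is Hermitian and $A[X,Y]=pq^*$ for vectors $p,q$, then $\det(A+D)$ has rank at most 2 across $(X,Y)$. Indeed, if $P$ and $R$ are the diagonal blocks of $A+D$, the determinant is $\det P\det R-(p^*\operatorname{adj}(P)\,p)(q^*\operatorname{adj}(R)\,q)$.

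(iii) If $\Delta_{uv}=0$ then, by unique factorization, $f$ is a product of forms on disjoint sets containing $u$ and $v$ respectively. If $|V|\ge4$, such a product has a split.

\begin{lemma}\label{join}
Direct sums and joins of tripartite families are tripartite. They preserve the property of being Hermitian, and the property that all matroids are binary. A family with a split is a direct sum or join of two proper minors. A family with at least four vertices is prime if and only if it has no split.
\end{lemma}

\begin{proof}
The assertions about direct sums are clear. In a join, fixing $y$ gives a slice of $\nu_1$ plus a constant, and similarly for $x$. So the line condition holds. The function $[\nu=0]$ is
\[
f(x,y)=f_1(x,0)f_2(y,\infty)+f_1(x,\infty)f_2(y,0),
\]
which has rank 2 across $(X,Y)$; in particular $\min\nu=0$. If $u\in X$ and $v\in Y$ then $\Delta_{uv}(f)=\Delta_{up}(f_1)\Delta_{pv}(f_2)$. If $u,v\in X$ then $\Delta_{uv}(f)$ is obtained from $\Delta_{uv}(f_1)$ by substituting forms over $GF(2)$ for the variables of $p$. So joins of Hermitian families are Hermitian.

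Apply Lemma \ref{null} to $S_1\subseteq X$ and $S_2\subseteq Y$. The nullity of $S_1\cup S_2$ is the sum of the two nullities, plus 1 exactly when $s_1$ and $s_2$ take one common value $c$ at all minimizing points. This happens exactly when $p$, in state $c$, lies in the closures of both $S_1$ and $S_2$. Hence the matroid at $(x,y)$ is a 2-sum along $p$ if $s_1(x)=s_2(y)$, and a direct sum of deletions otherwise. Both operations preserve binary matroids.

Suppose $(X,Y)$ is a split. If the rank is 1, then $f$ is the form of a direct sum of two minors. If the rank is 2, consider the map $y\mapsto f(\cdot,y)$ into a 2-dimensional space. Its support is thick, hence connected, so on some line it takes all three nonzero values. This line gives a minor on $X\cup\{p\}$. Similarly we obtain a minor on $Y\cup\{p\}$. After permuting the states of $p$ in one of them, $f$ is the form of their join. The last assertion follows, using (iii) for direct sums.
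\end{proof}

An \emph{obstruction} is a non-Hermitian tripartite family whose proper minors are all Hermitian.

\begin{lemma}\label{irr}
In an obstruction, every $\Delta_{uv}$ is irreducible over $GF(4)$.
\end{lemma}

\begin{proof}
Choose $\Delta=\Delta_{uv}$ that is not a norm. It is indecomposable over $GF(2)$, since each factor of a decomposition would be a specialization of $\Delta$, and hence a norm.

Let $P$ be an irreducible factor of $\Delta$ over $GF(2)$, and write $\Delta=PR$. Suppose $P$ has degree 1 in some $w$. Then $Q_{uvw}$ is the resultant of $P$ and $R$ in $w$. At a point where it is nonzero, $\Delta$ would vanish at exactly two states of $w$, contrary to Lemma \ref{thick}. So $Q_{uvw}=0$ and $P$ divides $R$. Then $P^2$ uses up the degree of $\Delta$ in every vertex it involves, so $\Delta=P^2$ is a norm, a contradiction. Hence $P$ has degree 2 in every vertex it involves, and $\Delta=P$. A polynomial that is irreducible over $GF(2)$ and not a norm is irreducible over $GF(4)$.

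It remains to show that $\Delta_{uw}$ is not a norm, for any third vertex $w$; repetition then covers all pairs. Regard $f$ as a form on $\{u,v,w\}$. After scaling and changing coordinates,
\[
f=x_ux_vx_w+ax_u+bx_v+cx_w+q,\qquad \Delta_{uv}=cx_w^2+qx_w+ab.
\]
This quadratic form is irreducible over $K(\omega)$ if and only if $t^2+qt+abc$ is, a condition symmetric in $u,v,w$. By Gauss's lemma it holds for $\Delta_{uv}$. So it holds for $\Delta_{uw}$, which therefore is not a norm.
\end{proof}

\section{Theorem \ref{binary}}

The ``if'' direction follows from Lemma \ref{join}. For the converse we begin with Brijder's theorem, which has a short proof in this language.

\begin{lemma}\label{graph}
\cite{Br} A tripartite family is graphical if and only if every $Q_{uvw}$ is zero.
\end{lemma}

\begin{proof}
Every $Q_{uvw}$ is zero exactly when every $\Delta_{uv}$ is a square. This holds for symmetric matrices. Conversely, squares are norms, so we may write $f=\det(A+D)$. By diagonal similarity we may make the entries on a spanning forest of the graph of $A$ equal to 1. If some entry is not in $GF(2)$, there is a cycle whose entries have product $t\ne1$, and a shortest such cycle is chordless. Give all other vertices the state $\infty$. If the cycle is not a triangle, give one of its vertices the state that makes its diagonal entry 1. The Schur complement is a shorter chordless cycle with the same product. We arrive at a triangle, for which $Q=t+\bar t=1$, a contradiction.
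\end{proof}

Observe that at each point of $(\mathbb Z/3)^3$ the three functions
\begin{equation}\label{three}
[a+b+c=0],\qquad[-a+b+c=0],\qquad[a=0]+[b+c=0]
\end{equation}
take values of the form $k,k,k+1$.

\begin{lemma}\label{slices}
Suppose all matroids of a tripartite family are binary, $|T|=3$ and $z\notin T$. Then the support of $Q_T$ is thick. If $Q_T\ne0$ and $Q_T$ vanishes on a slice at $z$, then $\Delta_{tt'}$ vanishes on that slice for some $t,t'\in T$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $V=T\cup\{z\}$, and suppose that of the slices $\nu_0,\nu_1,\nu_\infty$ at $z$ only $\nu_0$ is Latin. Then $\nu_1(p)=2$ for some $p$. Choose coordinates with $p=(0,0,0)$ and $\nu_0=[a+b+c=0]$. The matroid $M=M_{(p,1)}$ has nullity 2, and $M-z$ is a three-element circuit. As $M$ is not the four-point line, $z$ is a loop or is parallel to an element of $T$, say the first.

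If $z$ is a loop then $\nu_\infty=\nu_0$. Otherwise $M/z$ consists of a loop and a two-element circuit. Then $\nu_1=[a=0]+\nu'(b,c)$, where $\nu'$ is Latin by the dichotomy. The inequality $\nu_1\le\nu_0+1$ forces $\nu'=[b+c=0]$, so $\nu_\infty$ is Latin by (\ref{three}). Both cases contradict our supposition.

For the second assertion, suppose $Q_T$ vanishes on $z=0$. Its support is then $\{1,\infty\}\times Y$, with $Y$ thick and nonempty. For $y\in Y$ the $T$-cubes at $(1,y)$ and $(\infty,y)$ are indicators of two planes, and they determine the cube $\mu_y$ at $(0,y)$. The planes are not distinct and parallel, since $\mu_y$ is not Latin. If they are equal, $\mu_y$ is 1 plus a Latin function; call this type 0. Otherwise (\ref{three}) shows that for some $t\in T$, $\mu_y$ is the indicator of a state of $t$ plus a Latin function of the other two vertices; call this type $t$.

For two functions of different types, there is a point where one equals 2 and the other equals 0. Indeed, a function of type 0 equals 2 at nine points, and a function of type $t$ is positive on at most six of them. A function of type $t$ equals 2 at three points, and a function of type $t'\in T-t$ is positive on at most two of them. So neighboring points of $Y$ have the same type, and by connectedness the type is constant.

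Consequently some $\Delta_{tt'}$, restricted to $z=0$, vanishes on the nonempty thick set $\Omega\times Y$. Its support is thick too, so it is empty.
\end{proof}

We now prove the converse of Theorem \ref{binary} by induction on $|V|$. If $|V|\le3$ the family is graphical or isomorphic to $\Lambda$, by Lemmas \ref{thick} and \ref{graph}. By Lemma \ref{join} it suffices to show that a family with $|V|\ge4$ and no split is graphical. Its proper minors are Hermitian by induction; note that $\Lambda$ is Hermitian, as its Rayleigh differences are $(x+\omega)(x+\bar\omega)$.

\textbf{Step 1.} \emph{Every $\Delta_{uv}$ is indecomposable.} If the family is not Hermitian, this is Lemma \ref{irr}. If it is Hermitian, then $\Delta_{uv}\ne0$ by (iii), so we may name the states so that $f=\det(A+D)$ with $a_{uv}\ne0$. By (ii), $k=1$ in Lemma \ref{factor}.

If $\Delta_{uv}$ vanished on a slice at $z$, thickness would make it divisible by the square of a linear form in $z$. So this does not happen. By Lemma \ref{slices}, a nonzero $Q_T$ is nonzero on every slice.

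\textbf{Step 2.} \emph{The $Q_T$ are all zero or all nonzero.} Fix $u,v$, let $W_0=\{w\mid Q_{uvw}=0\}$, and let $W_1=V-\{u,v\}-W_0$. It suffices to show that one of these sets is empty. Suppose neither is.

An irreducible multilinear form $g=g_0w_0+g_1w_1$ involving $w$ has $g_0\bar g_1+\bar g_0g_1=0$ if and only if $\bar g$ is a scalar multiple of $g$. This condition does not depend on $w$. Each slice of $\Delta_{uv}$ at a vertex $z$ is a norm, so by Step 1 it is a polynomial on $W_0-z$ times a polynomial on $W_1-z$.

Suppose $|W_1|\ge2$. Neighboring points $y,y'\in\Omega^{W_1}$ lie in a common slice, so $\Delta_{uv}(\cdot,y)=\Delta_{uv}(\cdot,y')$ whenever both are nonzero. The set of $y$ with $\Delta_{uv}(\cdot,y)\ne0$ is thick, hence connected. So $\Delta_{uv}$ is decomposable. The case $|W_0|\ge2$ is symmetric. If $|W_0|=|W_1|=1$, the support is a thick subset of $\Omega^2$ with a full row and no full column. It must consist of two full rows, and again $\Delta_{uv}$ is decomposable. Each case contradicts Step 1.

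\textbf{Step 3.} Suppose every $Q_T$ is nonzero. If $\Delta_{tt'}$ vanishes on a slice at $z$ then $Q_{tt'z}=0$. So by Lemma \ref{slices}, the property that every $Q_T$ is nonzero passes to slices, and then to their slices in turn. Thus every cube is Latin and $\nu=[\sum\pm x_v=c]$. Across any partition $(X,Y)$ the map $x\mapsto f(x,\cdot)$ now takes three values with sum zero, so $f$ has a split. This contradiction shows that every $Q_T$ is zero, and Lemma \ref{graph} completes the proof. $\blacksquare$

\section{Theorem \ref{finite}}

We must show that obstructions have bounded size. As in \cite{GGK}, the plan is to find uniquely representable minors and glue their representations. Treating most of the variables as scalars lets us do this on twelve vertices. In this section $K$ is infinite; we adjoin an extra variable if necessary. Thus we can always choose coordinates in which finitely many given nonzero polynomials are nonzero at $(\infty,\dots,\infty)$.

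Say that $\Delta_{uv}$ \emph{separates} $w$ from $w'$ if, treating all other variables as scalars, it is zero or the product of a form in $w$ and a form in $w'$. A set $I$ of at least four vertices is \emph{tied} in a form if there are no distinct $u,v,w,w'\in I$ for which this happens. Separation is preserved by specialization, so a set that is tied in a specialization of $h$ is tied in $h$. If $I$ is tied in $h$, then by (i), $h$ has no split as a form on $I$. By Lemma \ref{irr}, a set of four or more vertices of an obstruction is tied, and no $\Delta_{uv}$ of an obstruction vanishes on a slice.

\subsection{Gluing representations}

If $h$ is a form on a disjoint union $W\cup R$ and $S\subseteq R$, let $h[S]$ be the form on $W\cup S$ obtained by giving every vertex of $R-S$ the state $\infty$.

\begin{lemma}\label{glue}
Suppose $|W|\ge4$ and $|R|=7$. Suppose that for every proper subset $S$ of $R$, $h[S]$ is Hermitian and $W\cup S$ is tied in $h[S]$. Then there is exactly one Hermitian form $\tilde h$ on $W\cup R$ with $\tilde h[S]=h[S]$ for every proper $S$.
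\end{lemma}

\begin{proof}
Fix $o\in W$. Scale $h$ and choose coordinates on $W$ so that $h[S]=\det(A^S+D)$ for each proper $S$, with $A^S$ Hermitian and every $a_{oi}$, $i\ne o$, nonzero. The diagonal entries and the products $a_{oi}a_{io}$ are determined by $h$. Given these, a Hermitian matrix is specified up to diagonal similarity by the numbers
\[
t_{ij}=a_{oi}a_{ij}a_{jo}\qquad(o,i,j\text{ distinct}),
\]
and any system with $t_{ji}=\bar t_{ij}$ occurs. By (ii) and Theorem \ref{loewy}, the system $t^S$ of $A^S$ is unique up to conjugating all its values at once. In particular these systems are compatible with restriction, up to conjugation.

If all their values lie in $K$, they combine to form one system $t$. Otherwise fix a pair $\pi$ whose value is not in $K$, and choose one of the two conjugates as $t_\pi$. For any other pair $\pi'$, take $t_{\pi'}$ from a system $t^S$ that contains both pairs and has this value at $\pi$. Restriction to the smallest such $S$ shows that $t_{\pi'}$ is well defined.

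Three pairs involve at most six vertices of $R$. Hence for each proper $S$, $t$ agrees with $t^S$ or its conjugate on any two pairs in $W\cup S$, and therefore on all of them. A matrix with system $t$ gives $\tilde h$. The system of any other solution also agrees with $t$ or its conjugate on any two pairs, hence on all pairs, so it gives the same form.
\end{proof}

\subsection{Finding tied minors}

\begin{lemma}\label{cut}
In Lemma \ref{factor}, suppose there are disjoint 8-element sets $P,P'$ such that $\Delta_{uv}$ separates every vertex of $P$ from every vertex of $P'$. Then $\rk A[X,Y]=1$ for some partition with $|X|,|Y|\ge5$.
\end{lemma}

\begin{proof}
No $V_i$ meets both $P$ and $P'$. So the first union $V_1\cup\dots\cup V_j$ that contains at least four vertices of $P\cup P'$ contains at most eleven.
\end{proof}

\begin{lemma}\label{first}
For every $m$, if $f$ is the form of a sufficiently large obstruction and $z$ is a vertex, then some $m$-element set is tied in one of the slices $f_0,f_1,f_\infty$ at $z$.
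\end{lemma}

\begin{proof}
Order $V-z$. Color each 4-subset by the list of separations among its vertices in the three slices. Color each 5-subset by the ranks of the three slices, regarded as forms on that subset, across all its partitions. By Ramsey's theorem there is a homogeneous set $H$ of size $\max(m,18)$. Suppose $H$ is tied in no slice.

In each slice some $\Delta_{uv}$ separates two vertices of $H$. By homogeneity we may replace these two vertices with two runs of eight vertices. By Lemma \ref{cut} and (ii), the slice, as a form on $H$, has a split with at least five vertices on each side. Three vertices of one side precede three of the other. So by homogeneity, for any five vertices $u<u'<w<v'<v$ of $H$, all three slices have rank at most 2 across both
\[
(\{u,u'\},\{w,v',v\})\quad\text{and}\quad(\{u,u',w\},\{v',v\}).
\]
The ranks are exactly 2, since $\Delta_{uv}$ vanishes on no slice. The rank of $f$ itself, with the variables of $z$ treated as scalars, is at least 3.

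Consider the first partition, and view the slices as matrices with sum zero. If their column spaces span a space of dimension 2, then $f$ has rank at most 2. If they span a space of dimension 4, the row space of $f_1=f_0+f_\infty$ contains the other two row spaces, and again $f$ has rank at most 2. So the dimension is 3, and likewise for rows. Thus $f$ is a $3\times3$ pencil whose determinant is a nonzero cubic in $z$ with the distinct roots $0,1,\infty$. Such a pencil is diagonalizable:
\[
f_e=\sum_{i\in\Omega-e}p_iq_i\qquad(e\in\Omega),
\]
with the $p_i$ independent and the $q_i$ independent. The second partition gives $p_i',q_i'$ in the same way.

Let $U_e$ be the span of the $p_i$ with $i\ne e$. For both $e\ne i$, the coefficients of $p_i'$ with respect to $w$ lie in $U_e$. Hence $p_i'=p_il_i$ for a linear form $l_i$ in $w$. If $\Omega=\{e,i,j\}$ then $\Delta_{uv}(f_e)$ is $l_il_j$ times a polynomial free of $w$. It is a nonzero norm, so $l_i$ and $l_j$ are proportional. But then $l_0$ divides $f$ and $\Delta_{uw}(f)=0$, a contradiction.
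\end{proof}

The rank argument in the next proof is the usual proof of Bixby's lemma \cite{O}, in the cut-rank form used by Oum \cite{Ou}.

\begin{lemma}\label{chain}
Suppose a sufficiently large set is tied in a Hermitian form $f'$ over $GF(2)$. After renaming states, there are disjoint sets $W$, $R$, $\{d\}$ with $|W|=4$ and $|R|=7$ that have the following property. For every $S\subseteq R$, give $R-S$ the state $\infty$. Then $W\cup S\cup\{d\}$ is tied in the resulting form, and $W\cup S$ is tied in its slices $d=0$ and $d=\infty$.
\end{lemma}

\begin{proof}
Order the tied set. By Ramsey's theorem it has a subset $H$ of size 170 with this property: after assigning states to at most eight vertices of $H$, whether $\Delta_{uv}$ separates $w$ from $w'$, for four other vertices of $H$, depends only on the states and on the relative order of the vertices involved.

Call a word of length at most 8 over $\Omega$ \emph{good} if, whenever its letters are assigned in order to vertices of $H$, the remaining vertices of $H$ are tied. The empty word is good. Deleting letters from a good word gives a good word, since by homogeneity a separation can be placed so as to leave room for the deleted letters. It therefore suffices to show that if $c$ is a good word of length at most 7, then at least two of $c0,c1,c\infty$ are good. We can then place a good word of length 7 on $R$, let $d$ be a later vertex, and let $W$ consist of any four others.

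Assign $c$ to vertices of $H$ and choose a later vertex $d$, leaving at least 18 vertices in every gap and at both ends. Let $I$ be the set of unassigned vertices of $H$, including $d$, and let $h$ be the resulting Hermitian form on $I$. No $\Delta_{uv}(h)$ vanishes on a slice at $d$. Otherwise, being a norm, it would be divisible by the square of a linear form in $d$, and $I$ would not be tied.

Suppose two extensions of $c$ are not good, and name the corresponding states of $d$ as $\infty$ and $0$. By homogeneity, each of these two slices has a Rayleigh difference that separates two runs of eight vertices. Choose coordinates on $I-d$ so that both slices and both of these Rayleigh differences are nonzero at $(\infty,\dots,\infty)$. Up to a scalar $h=\det(A+D)$, with $a_{dd}\ne0$. The two slices are represented by $A[I-d]$ and by the Schur complement of $a_{dd}$. Lemma \ref{cut} gives partitions $(X,Y)$ and $(X',Y')$ of $I-d$, with all parts of size at least 5, such that
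\[
\rk A[X,Y]=1,\qquad \rk A[X'\cup\{d\},Y'\cup\{d\}]=2.
\]
Let $\rho(S)=\rk A[S,I-S]=\rho(I-S)$. The submodular inequality for ranks of submatrices gives $\rho(X\cap X')+\rho(Y\cap Y')\le3$. As $h$ has no split, (ii) shows that one of $X\cap X'$, $Y\cap Y'$ has at most one element. Interchanging $X'$ and $Y'$, so does one of $X\cap Y'$, $Y\cap X'$. Then one of $X,Y,X',Y'$ has at most two elements, a contradiction.
\end{proof}

To prove Theorem \ref{finite}, suppose $f$ is the form of a sufficiently large obstruction. Apply Lemma \ref{chain} to the slice $f'$ provided by Lemma \ref{first}. Sets that are tied in a specialization are tied in the original form, so the conclusion holds for $f$ as well. Regard $f$ as a form on $W\cup\{d\}\cup R$. Each $f[S]$ with $S\ne R$ comes from a proper minor, so it is Hermitian.

Lemma \ref{glue}, applied with $W\cup\{d\}$ in place of $W$, gives a Hermitian form $\tilde f$ with $\tilde f[S]=f[S]$ for all proper $S$. The slices of $f$ and $\tilde f$ at $d=0$ are both Hermitian, so they are equal by the uniqueness assertion of Lemma \ref{glue}. The same holds at $d=\infty$. By linearity in $d$, $f=\tilde f$. Hence $\Delta_{uv}$ is a norm over $K$ for $u,v\in W$. By Gauss's lemma it is reducible over $GF(4)$, contradicting Lemma \ref{irr}. $\blacksquare$

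\section{Theorem \ref{examples}}

Every thick subset of $\Omega$ is the support of a linear form over $GF(4)$. A thick subset of $\Omega^2$ that misses a line is a product of thick subsets of $\Omega$. Any other omits at most three points, no two on a line. After renaming states, it is the support of
\[
(x+\omega)(y+\omega),\quad x+y+\omega,\quad x+\omega y\quad\text{or}\quad x+y.
\]
If $\Delta_{uv}$ has the same support as a multilinear form $g$ then $\Delta_{uv}=g\bar g$, as their values agree. So families with at most four vertices are Hermitian.

Our non-Hermitian families are obtained by inserting a three-vertex piece into a 4-regular graph.

\subsection{The three-vertex piece}

Let $\Sigma=\{\alpha,\beta,000,011,101,110\}$. A \emph{duad} is a 2-subset of $\Sigma$, and a \emph{syntheme} is a set of three disjoint duads. For $i\in\Sigma$ and duads $P,P'$ put
\[
\kappa(i,P')=[i\in P'],\qquad \kappa(P,P')=2[P=P']+[P\cap P'=\varnothing].
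\]
(These functions of $P'$ correspond to the ovoidal and classical valuations of the generalized quadrangle of order 2; see \cite{DV}.) In its second argument, $\kappa$ takes values $1,0,0$ or $2,1,1$ on every syntheme. In its first argument it does so on every syntheme and on every triple $i,j,\{i,j\}$.

Define $\varphi$ on $\Omega^3$ as follows.
\begin{enumerate}
\item If no coordinate of $x$ is $\infty$, then $\varphi(x)=\alpha$ when $x$ has odd weight, and $\varphi(x)=\{\alpha,x\}$ when $x$ has even weight.
\item If one coordinate is $\infty$, then $\varphi(x)$ is the even-weight word that agrees with $x$ in the other two.
\item If two coordinates are $\infty$, then $\varphi(x)$ is the duad of even-weight words that agree with $x$ in the third.
\item $\varphi(\infty,\infty,\infty)=\{\alpha,\beta\}$.
\end{enumerate}
The three lines through $(\infty,\infty,\infty)$ map onto synthemes. Every other line maps onto a triple $i,j,\{i,j\}$.

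\subsection{Inserting the piece}

Let $r\ge5$, and let $F$ be a 4-regular graph with an Euler circuit $C$ whose interlacement graph is the cycle $C_r$. Regard the three transitions at a vertex as its states. The circuit-nullity formula (see \cite{BHT,T}) says that the number of circuits in a circuit partition, minus 1, is the nullity function of the graphical family of $C_r$. This family is prime. For if $u,v$ are adjacent in $C_r$, the digraph of $B$ in the proof of Lemma \ref{factor} is strongly connected. So $\Delta_{uv}$ is indecomposable, and by (i) no split has $u$ and $v$ on opposite sides.

Let $u,v,z$ be consecutive vertices of $C_r$. Following $C$ at every other vertex reduces $F$ to a triangle on $u,v,z$ with each edge doubled. Cut an edge $e$ of $F$ on one of the two $uv$-trails, and remove $z$. This leaves six loose ends. A choice $y$ of transitions on $V(F)-z$ produces some number $a(y)$ of closed circuits, and a perfect matching $m(y)$ of the loose ends.

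The outer automorphism of the symmetric group $S_6$ provides a bijection $\delta$ from these perfect matchings to the duads of $\Sigma$, under which the triples of matchings with a common edge correspond to the synthemes. We are free to compose $\delta$ with a permutation of $\Sigma$. Define
\[
\nu(x_1,x_2,x_3,y)=a(y)+\kappa\big(\varphi(x),\delta(m(y))\big).
\]
The line condition in $x$ follows from the preceding subsection. Consider a line in the direction of a vertex of $F-z$. If all four half-edges at that vertex lead to loose ends, then $a$ is constant and $m$ runs through three matchings with a common edge. Otherwise $m$ is constant and $a$ takes values $k,k,k+1$. Since $\nu$ vanishes at some points of the minor described next, it defines a tripartite family with $r+2$ vertices.

\textbf{A non-Hermitian minor.} Follow $C$ at all vertices of $F-z$ except $u$ and $v$. Then $a=0$, and we obtain the nine matchings that pair exactly one loose end from $u$ with one from $v$. Their duads form a $3\times3$ array whose rows and columns are synthemes. Such an array is the edge set of a $K_{3,3}$ on $\Sigma$: two rows form a hexagon, and the third consists of its long diagonals.

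Rejoining $e$ and choosing a transition at $z$ gives three matchings with a common edge, and exactly one of them is among the nine. So we may choose $\delta$ so that these three correspond to the duads $\varphi(\infty,\infty,x_3)$, and so that one side of the $K_{3,3}$ is $\{\alpha,\beta,000\}$.

Let $E$ be this minor on $x_1,x_2,x_3,u,v$. Its $\Delta_{uv}$ vanishes exactly when $\varphi(x)$ is an edge of the $K_{3,3}$, that is, at
\[
(0,1,1),\ (1,0,1),\ (1,1,0),\ (0,\infty,\infty),\ (\infty,0,\infty),\ (\infty,\infty,0).
\]
The state $0$ is the sum of the states $1$ and $\infty$. Expanding, we see that the values of any multilinear form $g$ at these six points sum to $g(0,0,0)$. As $\Delta_{uv}(0,0,0)=1$, $\Delta_{uv}$ is not a norm. So neither $E$ nor the whole family is Hermitian. Since $E$ has five vertices it is an obstruction, and it is prime by Lemma \ref{join}.

\textbf{Primeness.} For two matchings $m,m'$, the number of cycles in their union is $\kappa(\delta(m),\delta(m'))+1$. So the minor $x_1=x_2=\infty$ is the family of $C_r$, with $x_3$ in the role of $z$. This minor and $E$ are both prime; they share three vertices and together cover all vertices. Under a split, each has at most one vertex on one side, and this must be the same side for both. That side therefore consists of $x_1$ or $x_2$, say $x_1$, and one vertex $t$ of $F$ other than $u,v,z$.

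The specializations at $x_1$ and $t$ then span a space of dimension at most 2. Let $x_1$ vary while $t$ follows $C$. As $E$ is prime, we obtain three distinct nonzero forms. Now let $t$ vary while $x_1=\infty$. As the family of $C_r$ is prime, we again obtain three distinct nonzero forms, necessarily the same three. So these two minors coincide after renaming $t$ as $x_1$ and permuting its states.

Put $x_2=\infty$ in both. The second becomes graphical. The first does not, by Lemma \ref{graph}, since in $E$ we have $\Delta_{uv}(x_1,\infty,1)=1$ for all three states of $x_1$. This contradiction shows that the family is prime, and completes the proof of Theorem \ref{examples}. $\blacksquare$

\end{document}
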